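\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\nb}{ne}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Con}{Con}

\title[Identifying cyclic homoscedastic SEMs]{Identifying Cyclic Homoscedastic Structural Equation Models from their Dual Varieties}
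\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear Gaussian structural equation model (SEM) is homoscedastic if its errors share one variance. Drton, Hollering, and Wu gave graphical conditions under which two such models with directed cycles can be told apart, and conjectured that this is possible for any two non-complete simple graphs. We prove the conjecture and extend it to complete graphs. In fact, the model of a simple graph is generically distinguishable from that of every other directed graph, and its parameters are rational functions of the covariance matrix. The same holds when the $2$-cycles of the graph form a forest other than a spanning tree. For arbitrary directed graphs we characterize generic identifiability of the parameters, show that it implies identifiability of the graph, and decide in randomized polynomial time whether two models have the same Zariski closure. The proofs use the dual variety of the model.
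\end{abstract}

\maketitle

\section{Introduction}
A linear structural equation model expresses each coordinate of a random vector as a linear function of some other coordinates plus an error. A directed graph records which coordinates enter which equation, and its directed cycles represent feedback. Before trying to learn the graph from observational data, one needs to know whether the distribution determines it.

For Gaussian errors with unrestricted variances it does not. Equivalence of cyclic graphs in that setting has a transformational characterization \cite{GYKZ}, and a sufficient condition in terms of characteristic imsets is given in \cite{JS}. If the errors have equal variances, then acyclic graphs are identifiable \cite{PB,CDW}. Related results for acyclic graphs with other equality constraints appear in \cite{WD,BKMS}. Equal variances do not identify the coefficients when all edges are allowed \cite[Appendix A]{HR}, so some restriction on a cyclic graph is needed.

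The closest earlier work is that of Drton, Hollering, and Wu \cite{DHW}, who treat simple graphs, that is, graphs without $2$-cycles. Following \cite{HS}, they compare the Jacobian matroids of two models. Their most general criterion \cite[Theorem 4.11]{DHW} separates two non-complete simple graphs by counting children in parentally closed sets. It covers pairs with different out-degree sequences, pairs without transitive triangles, and pairs in which one graph is acyclic, but it misses a pair on six nodes \cite[Example 5.3]{DHW}. They conjecture that all non-complete simple graphs are generically identifiable \cite[Conjecture 5.2]{DHW}. They also observe that distinct complete graphs can have the same matroid.

We prove this conjecture in a stronger form (Theorem \ref{thm:main}). The graph may be complete, it may contain $2$-cycles as long as they form a disconnected forest, and the competing graph is arbitrary. Moreover, generic parameters give the unique sparsest representation of their distribution. These statements follow from a dichotomy that holds for all directed graphs (Theorems \ref{thm:graph} and \ref{thm:param}). If the dual variety of the model is a hypersurface, then both the graph and the parameters are generically identifiable. If it is not, then generic real parameters are not identifiable.

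Our approach is modeled on the theory of generic global rigidity. Normal vectors to the model take the place of Connelly's stress matrices \cite{Con}, and the negative half of the dichotomy adapts the contact locus and mod $2$ degree argument of Gortler, Healy, and Thurston \cite{GHT}. The recovery of a graph from its variety of measurements is studied for frameworks in \cite{GTT}. The main new ingredient is an explicit equation for the dual variety: on it, the sum of the conditional variances of the nodes given their parents vanishes. We show that the dual variety determines the individual summands, and these reveal the edges.

Section \ref{sec:pre} fixes notation and recalls the biduality theorem. Section \ref{sec:dual} describes the dual variety of a homoscedastic SEM, and Section \ref{sec:id} contains the identifiability theorems. In Section \ref{sec:limits} we give counterexamples to two natural strengthenings, present a test for arbitrary pairs of graphs, and prove the graph-theoretic Conjecture 5.1 of \cite{DHW}.

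\section{Preliminaries}\label{sec:pre}
This section introduces the models and the notions of identifiability that we use. It ends with the facts about dual varieties on which the proofs rely.

\subsection{Linear structural equation models}
Let $V=\{1,\dots,p\}$ with $p\geq 2$. A \emph{directed graph} $G=(V,D)$ has no self-loops, but may contain both $i\to j$ and $j\to i$. Such a pair of edges is a \emph{$2$-cycle}, and $G$ is \emph{simple} if it has none. We write $\pa(j)$, $\ch(j)$ and $\nb(j)$ for the parents, children and neighbors of $j$, and put $\fa(j)=\pa(j)\cup\{j\}$.

Let $\Lambda$ be a real $p\times p$ matrix supported on $D$ with $I-\Lambda$ invertible, and let $s>0$. If $\varepsilon$ is centered Gaussian with covariance $s^{-1}I$, then the solution of $X=\Lambda^TX+\varepsilon$ has precision matrix
\[
\psi_G(\Lambda,s)=s(I-\Lambda)(I-\Lambda)^T.
\]
The \emph{homoscedastic model} $M_G$ is the set of all these matrices.

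It is convenient to absorb $s$ into the matrix factor. Let $\Sym$ be the space of complex symmetric $p\times p$ matrices, of dimension $n=\binom{p+1}{2}$. With $E_{ij}=e_ie_j^T$, define
\[
L_G=\operatorname{span}_\CC\big(\{I\}\cup\{E_{ij}:(i,j)\in D\}\big),\qquad \phi(B)=BB^T.
\]
Then $\psi_G(\Lambda,s)=\phi(B)$ for $B=\pm\sqrt{s}\,(I-\Lambda)$. In this way parameters correspond bijectively to pairs $\pm B$ of real invertible matrices in $L_G$ with nonzero diagonal. The Zariski closure of $M_G$ in $\Sym$ is the irreducible cone $W_G=\overline{\phi(L_G)}$, and
\[
\dim M_G=\dim W_G\leq\dim L_G=|D|+1.
\]

\subsection{Generic identifiability}
A statement holds \emph{generically} on an irreducible variety if it holds outside a proper algebraic subset. A statement that is generic in $B\in L_G$ is also generic in $(\Lambda,s)$. Indeed, if $g$ is a nonzero polynomial on $L_G$, then $g(t(I-\Lambda))\,g(-t(I-\Lambda))$ is a nonzero polynomial in $\Lambda$ and $s=t^2$. For graphs we use the definition of \cite{DHW}.

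\begin{definition}\label{def:id}
Two directed graphs $G$ and $H$ on $V$ are \emph{generically distinguishable} if
\[
\dim(M_G\cap M_H)<\max(\dim M_G,\dim M_H).
\]
A family of graphs is \emph{generically identifiable} if any two distinct members are generically distinguishable.
\end{definition}

Since $W_G$ and $W_H$ are irreducible, $W_G\neq W_H$ implies that $G$ and $H$ are generically distinguishable. For a fixed graph $G$, we call a parameter $(\Lambda,s)$ \emph{identifiable} if no other parameter has the same image under $\psi_G$.

\subsection{Dual varieties}
We equip $\Sym$ with the nondegenerate bilinear form $\langle Y,K\rangle=\tr(YK)$. Let $W\subseteq\Sym$ be an irreducible algebraic cone. Its \emph{conormal variety} $\Con(W)$ is the closure of the set of pairs $(K,Y)$ such that $K$ is a smooth point of $W$ and $Y\perp T_KW$. Its \emph{dual variety} $W^*$ is the closure of the projection of $\Con(W)$ to the second factor. Both are irreducible.

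\begin{proposition}[Biduality, {\cite[Chapter 1, Section 1]{GKZ}}]\label{prop:bidual}
We have $(K,Y)\in\Con(W)$ if and only if $(Y,K)\in\Con(W^*)$. In particular $W^{**}=W$, and if $(K,Y)\in\Con(W)$ and $Y$ is a smooth point of $W^*$, then $K\perp T_YW^*$.
\end{proposition}

This includes the trivial case $W=\Sym$, $W^*=\{0\}$.

\section{Dual Varieties of Homoscedastic Structural Equation Models}\label{sec:dual}
In this section we compute the normal spaces of $W_G$ and show that a normal vector typically determines the parameters through linear regression. We then characterize the graphs for which $W_G^*$ is a hypersurface.

The differential of $\phi$ at $B\in L_G$ is
\[
J_G(B):L_G\to\Sym,\qquad Z\mapsto ZB^T+BZ^T.
\]
We call $B$ \emph{regular} if $J_G(B)$ has the maximal rank, which is $\dim W_G$. The zero matrix is not regular. Define
\[
N_G(B)=(\im J_G(B))^\perp,\qquad A_G(Y)=\{B\in L_G: Y\in N_G(B)\}.
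\]
Since $\langle Y,J_G(B)Z\rangle=2\tr(Z^TYB)$, we have $Y\in N_G(B)$ exactly when
\begin{equation}\label{eq:normal}
(YB)_{ij}=0\ \text{ for all }(i,j)\in D,\qquad \tr(YB)=0.
\end{equation}
These equations are bilinear, so $N_G(B)$ and $A_G(Y)$ are both linear spaces. Let
\[
\cN_G=\{(B,Y): B\in L_G\text{ is regular and }Y\in N_G(B)\}.
\]
This is a vector bundle over the regular matrices. Hence it is irreducible, its projection to $L_G$ is open, and
\begin{equation}\label{eq:dim}
\dim\cN_G=n+(|D|+1-\dim W_G)\geq n.
\end{equation}

\begin{lemma}\label{lem:contact}
The projection $(B,Y)\mapsto Y$ is a dominant morphism $\cN_G\to W_G^*$. If $(B,Y)\in\cN_G$ and $Y$ is a smooth point of $W_G^*$, then
\[
\phi(A_G(Y))\subseteq (T_YW_G^*)^\perp.
\]
\end{lemma}
\begin{proof}
The regular matrices $B$ for which $\phi(B)$ is a smooth point of $W_G$ form a dense open set $O\subseteq L_G$. For $B\in O$ we have $\im J_G(B)=T_{\phi(B)}W_G$. The part of $\cN_G$ over $O$ is dense in $\cN_G$, and $\phi(O)$ contains a dense open subset of $W_G$. Therefore $(B,Y)\mapsto(\phi(B),Y)$ maps $\cN_G$ dominantly to $\Con(W_G)$, which proves the first claim.

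For the second claim, Proposition \ref{prop:bidual} gives $\phi(C)\perp T_YW_G^*$ for every regular $C\in A_G(Y)$. These $C$ form an open subset of $A_G(Y)$ that contains $B$, so they are dense in $A_G(Y)$.
\end{proof}

We now solve \eqref{eq:normal} for $B$. Write $Y_S$ for the principal submatrix of $Y$ indexed by $S$, with $\det Y_\emptyset=1$, and let
\[
\cU_G=\{Y\in\Sym:\det Y_{\pa(j)}\neq0\text{ for all }j\in V\}.
\]
For $Y\in\cU_G$, let $\Lambda_G(Y)$ be the matrix supported on $D$ whose $j$th column has the entries $(Y_{\pa(j)})^{-1}Y_{\pa(j),j}$ in the rows $\pa(j)$. Put
\[
\sigma_j^G(Y)=Y_{jj}-Y_{j,\pa(j)}(Y_{\pa(j)})^{-1}Y_{\pa(j),j}=\frac{\det Y_{\fa(j)}}{\det Y_{\pa(j)}},
\qquad f_G(Y)=\sum_{j\in V}\sigma_j^G(Y).
\]
For a covariance matrix $Y$ these are the coefficients and residual variances obtained by regressing each node on its parents. Thus $f_G$ is the least squares score that Loh and B\"uhlmann \cite{LB} use for acyclic graphs. Here it is evaluated at normal vectors, which are not covariance matrices.

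\begin{lemma}\label{lem:solve}
Let $Y\in\Sym$.
\begin{enumerate}[(1)]
\item If $Y\in\cU_G$ and $A_G(Y)\neq0$, then $A_G(Y)$ is the line spanned by $B=I-\Lambda_G(Y)$. Moreover, $f_G(Y)=0$ and $(YBB^T)_{jj}=\sigma_j^G(Y)$ for all $j$.
\item If $Y\notin\cU_G$ and $A_G(Y)$ contains a matrix with nonzero diagonal, then $A_G(Y)$ contains a matrix $ve_j^T$ with $v\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C\in A_G(Y)$ have diagonal entries $t$. The first equations in \eqref{eq:normal} say that
\begin{equation}\label{eq:column}
tY_{\pa(j),j}+Y_{\pa(j)}C_{\pa(j),j}=0\qquad\text{for all }j.
\end{equation}
If $Y\in\cU_G$, this forces $C=tB$. We have $(YB)_{jj}=\sigma_j^G(Y)$, so the trace equation gives $f_G(Y)=0$. In the sum $(YBB^T)_{jj}=\sum_k(YB)_{jk}B_{jk}$ every term with $k\neq j$ vanishes, because $(YB)_{jk}=0$ if $(j,k)\in D$ and $B_{jk}=0$ otherwise. This proves (1).

For (2), choose $j$ and a nonzero $v\in\ker Y_{\pa(j)}$, and take $C$ with $t\neq0$. Multiplying \eqref{eq:column} by $v^T$ gives $v^TY_{\pa(j),j}=0$. Extend $v$ by zeros to a vector in $\CC^p$. Then $ve_j^T\in L_G$ and $Yv$ vanishes on $\fa(j)$, so $ve_j^T$ satisfies \eqref{eq:normal}.
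\end{proof}

\begin{example}
Let $G$ be the graph $1\to2$ on two nodes. Then $W_G$ is the quadric $K_{11}K_{22}-K_{12}^2-K_{22}^2=0$. Its normal vector at $K$ has entries $Y_{11}=K_{22}$, $Y_{12}=-K_{12}$ and $Y_{22}=K_{11}-2K_{22}$. As the lemma predicts,
\[
f_G(Y)=Y_{11}+Y_{22}-\frac{Y_{12}^2}{Y_{11}}=0\qquad\text{and}\qquad\lambda_{12}=\frac{Y_{12}}{Y_{11}}.
\]
\end{example}

\begin{definition}
A directed graph $G$ is \emph{nondegenerate} if there is a pair $(B,Y)\in\cN_G$ with $Y\in\cU_G$. Otherwise it is \emph{degenerate}.
\end{definition}

A single pair certifies nondegeneracy. The next theorem shows that the property nevertheless depends only on the variety $W_G$.

\begin{theorem}\label{thm:hyper}
A directed graph $G=(V,D)$ is nondegenerate if and only if $W_G^*$ is a hypersurface in $\Sym$. In this case $\dim W_G=|D|+1$, the set $W_G^*\cap\cU_G$ is dense in $W_G^*$, and $f_G$ vanishes on it.
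\end{theorem}
\begin{proof}
Suppose that $G$ is nondegenerate. Then a generic pair in $\cN_G$ has $Y\in\cU_G$. By Lemma \ref{lem:solve}(1), the generic fiber of $\cN_G\to W_G^*$ has dimension one and $f_G$ vanishes on $W_G^*\cap\cU_G$. Since $f_G(I)=p$, we have $W_G^*\neq\Sym$. Now \eqref{eq:dim} gives
\[
n-1\geq\dim W_G^*=n-1+(|D|+1-\dim W_G)\geq n-1,
\]
so equality holds throughout.

Conversely, suppose that $W_G^*$ is a hypersurface. A generic pair $(B,Y)\in\cN_G$ has $B$ invertible with nonzero diagonal and $Y$ smooth on $W_G^*$. By Lemma \ref{lem:contact}, the set $\phi(A_G(Y))$ lies in a line, and this line is spanned by the invertible matrix $BB^T$. As $p\geq2$, the line contains no rank one matrix $vv^T=\phi(ve_j^T)$. Lemma \ref{lem:solve}(2) then shows that $Y\in\cU_G$.
\end{proof}

\section{Identifying Graphs and Parameters with Dual Varieties}\label{sec:id}
In this section we prove that a nondegenerate graph is determined by its variety, and that nondegeneracy is necessary and sufficient for generic parameters to be identifiable. We then give a graphical condition for nondegeneracy that every simple graph satisfies.

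\begin{theorem}\label{thm:graph}
Let $G$ be nondegenerate and let $H$ be any directed graph on $V$. If $W_G=W_H$, then $G=H$.
\end{theorem}
\begin{proof}
Write $W^*$ for the common dual variety. By Theorem \ref{thm:hyper}, it is a hypersurface, $H$ is nondegenerate, and $G$ and $H$ have the same number of edges.

A generic $Y\in W^*$ is smooth, lies in $\cU_G\cap\cU_H$, and lies in the images of both $\cN_G$ and $\cN_H$. Put $B=I-\Lambda_G(Y)$ and $C=I-\Lambda_H(Y)$. By Lemmas \ref{lem:contact} and \ref{lem:solve}(1), both $BB^T$ and $CC^T$ lie on the line $(T_YW^*)^\perp$. Hence the diagonals of $YBB^T$ and $YCC^T$ are linearly dependent. By Lemma \ref{lem:solve}(1), the rational functions
\[
g_{jk}=\sigma_j^G\sigma_k^H-\sigma_k^G\sigma_j^H\qquad(j,k\in V)
\]
therefore vanish on $W^*\cap\cU_G\cap\cU_H$.

Next we rescale the variables. For an invertible diagonal matrix $\Delta=\operatorname{diag}(\delta_1,\dots,\delta_p)$, the map $Y\mapsto\Delta Y\Delta$ preserves $\cU_G$ and satisfies
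\begin{equation}\label{eq:scale}
\sigma_j^G(\Delta Y\Delta)=\delta_j^2\,\sigma_j^G(Y),
\end{equation}
and likewise for $H$. Let $\widetilde W$ be the closure of the set of all $\Delta Y\Delta$ with $Y\in W^*$. It is irreducible and contains the hypersurface $W^*$, so it equals $\Sym$ or $W^*$.

First suppose that $\widetilde W=\Sym$. By \eqref{eq:scale} we have $g_{jk}(\Delta Y\Delta)=\delta_j^2\delta_k^2g_{jk}(Y)$, so every $g_{jk}$ is identically zero. Fix $i\neq j$ and evaluate at $Y=I+\frac12(E_{ij}+E_{ji})$. The minor $\det Y_S$ equals $3/4$ if $\{i,j\}\subseteq S$ and equals $1$ otherwise. Thus
\[
\sigma_j^G(Y)=\begin{cases}3/4,& i\to j\text{ is an edge of }G,\\ 1,&\text{otherwise,}\end{cases}
\qquad\qquad \sigma_k^G(Y)=1\quad\text{for }k\notin\{i,j\},
\]
and likewise for $H$. If $p\geq3$, choose $k\notin\{i,j\}$. Then $g_{jk}(Y)=0$ says that $i\to j$ is an edge of $G$ if and only if it is an edge of $H$, so $G=H$. If $p=2$, the only distinct graphs with equally many edges are $1\to2$ and $2\to1$. For these $g_{12}(Y)=\pm7/16\neq0$, so again $G=H$.

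Now suppose that $\widetilde W=W^*$. For $Y\in W^*\cap\cU_G$ and every $\Delta$ we then have
\[
0=f_G(\Delta Y\Delta)=\sum_j\delta_j^2\sigma_j^G(Y).
\]
So each $\sigma_j^G$, and hence each minor $\det Y_{\fa_G(j)}$, vanishes on $W^*$. The determinant of a symmetric matrix of indeterminates is irreducible, so each of these minors is a defining polynomial of $W^*$. They therefore involve the same variables, which means that the sets $\fa_G(j)$ coincide. Since $j\in\fa_G(j)$, they all equal $V$, and $G$ has all $p(p-1)$ possible edges. As $H$ has equally many edges, $G=H$.
\end{proof}

We turn to the parameters. Part (1) of the next theorem follows the argument of \cite{Con}, and part (2) follows the strategy of \cite{GHT}.

\begin{theorem}\label{thm:param}
Let $G=(V,D)$ be a directed graph.
\begin{enumerate}[(1)]
\item If $G$ is nondegenerate, then a generic parameter $(\Lambda,s)$ is identifiable, and $\psi_G$ has a rational inverse on $W_G$.
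\item If $G$ is degenerate, then a generic parameter $(\Lambda,s)$ is not identifiable.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) A generic $B\in L_G$ is regular and invertible, its image $K=\phi(B)$ is a smooth point of $W_G$, and $N_G(B)$ contains some $Y\in\cU_G$. Let $C\in L_G$ be any complex matrix with $\phi(C)=K$. Then
\[
\im J_G(C)\subseteq T_KW_G=\im J_G(B),
\]
so $C\in A_G(Y)$. By Lemma \ref{lem:solve}(1), $C$ is a multiple of $B$, and hence $C=\pm B$. Thus $\psi_G$ is generically injective even on complex parameters. In characteristic zero this makes it birational onto $W_G$.

(2) If $\dim W_G<|D|+1$, then by the constant rank theorem the real fiber of $\phi$ through a real regular matrix has positive dimension there, and we are done. So assume that $\dim W_G=|D|+1$, in which case $J_G$ is injective at every regular matrix.

The matrices in $L_G$ that are not regular, are singular, or have zero diagonal form a proper algebraic subset. The closure of its image has dimension at most $|D|<\dim W_G$. Therefore, for a generic real $B$, every preimage of $K=\phi(B)$ in $L_G$ is regular and invertible and has nonzero diagonal. For generic $B$ the space $N_G(B)\subseteq W_G^*$ also contains a smooth point $Y$ of $W_G^*$. We may take $Y$ real, since $N_G(B)$ is defined by real linear equations.

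Let $A$ be the space of real matrices in $A_G(Y)$, and let $m=\dim_\RR A=\dim_\CC A_G(Y)$. Since $G$ is degenerate, $Y\notin\cU_G$. By Lemma \ref{lem:solve}(2), $A_G(Y)$ contains a rank one matrix as well as the invertible matrix $B$, so $m\geq2$.

Let $T$ be the real span of $\phi(A)$. We claim that $\dim T=m$. The map $J_G(B)$ sends $A$ injectively into $T$, so $\dim T\geq m$. The fiber of $\cN_G\to W_G^*$ over $Y$ is a nonempty open subset of $A_G(Y)$. Hence the fiber dimension theorem, \eqref{eq:dim} and Lemma \ref{lem:contact} give
\[
m\geq\dim\cN_G-\dim W_G^*=n-\dim W_G^*=\dim (T_YW_G^*)^\perp\geq\dim T,
\]
which proves the claim.

A nonzero real matrix $C$ has $\tr(CC^T)>0$, so there is a smooth map
\[
h:\mathbb{P}(A)\to\{K'\in T:\tr K'=1\},\qquad [C]\mapsto \frac{CC^T}{\tr(CC^T)}.
\]
Its domain is a compact manifold without boundary, its target is an affine space, and both have dimension $m-1\geq1$. The parity of the number of preimages of a regular value does not depend on that value \cite[Section 4]{Mil}. Since the image of $h$ is compact, $h$ is not surjective, so this parity is even.

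Every preimage of $K/\tr K$ has a representative $C$ with $CC^T=K$. There $J_G(C)$ is injective and sends $C$ to $2K$, so the differential of $h$ at $[C]$ is injective. Thus $K/\tr K$ is a regular value, and it has a preimage $[C]\neq[B]$. The matrix $C$ is real and invertible with nonzero diagonal, so it gives a second parameter with precision matrix $K$.
\end{proof}

It remains to recognize nondegenerate graphs. The following undirected graph is all that we need for this.

\begin{definition}
The \emph{$2$-cycle graph} $F(G)$ of $G=(V,D)$ is the undirected graph on the whole node set $V$ in which $\{i,j\}$ is an edge when both $(i,j)$ and $(j,i)$ belong to $D$.
\end{definition}

If $G$ is simple, then $F(G)$ has no edges and so is a disconnected forest.

\begin{theorem}\label{thm:forest}
Let $F$ be an undirected graph on $V$. Every directed graph $G$ with $F(G)=F$ is nondegenerate if and only if $F$ is a disconnected forest.
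\end{theorem}
\begin{proof}
Suppose that $F=F(G)$ is a disconnected forest. Let $A$ be its adjacency matrix and put $B_\tau=I+\tau A\in L_G$ for real $\tau$. A basis of $L_G$ consists of $I$, one matrix $E_{ij}$ with $(i,j)\in D$ for each pair $\{i,j\}$ adjacent in $G$, and one matrix $\Omega_{ij}=E_{ij}-E_{ji}$ for each edge $\{i,j\}$ of $F$. For $\tau\neq0$, the image of $J_G(B_\tau)$ is spanned by
\begin{equation}\label{eq:span}
\begin{aligned}
J_G(B_\tau)I&=2I+2\tau A,\\
J_G(B_\tau)E_{ij}&=E_{ij}+E_{ji}+\tau(E_{ij}A+AE_{ji}),\\
\tau^{-1}J_G(B_\tau)\Omega_{ij}&=\Omega_{ij}A-A\Omega_{ij}.
\end{aligned}
\end{equation}
Consider the right-hand sides at $\tau=0$. Their diagonals are $2(1,\dots,1)$, zero, and $2(e_i-e_j)$, respectively. As $F$ is a forest, the vectors $e_i-e_j$ for its edges are linearly independent, and they are orthogonal to $(1,\dots,1)$. A linear relation can therefore involve only the matrices $E_{ij}+E_{ji}$, which are independent. So the right-hand sides of \eqref{eq:span} are independent at $\tau=0$ and hence for all small $\tau$. In particular, $B_\tau$ is regular for small $\tau\neq0$.

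Let $U\neq V$ be a connected component of $F$. Let $Y_0$ be the diagonal matrix with entries $p-|U|$ on $U$ and $-|U|$ elsewhere. It has trace zero and its diagonal is constant along the edges of $F$, so it is orthogonal to the right-hand sides of \eqref{eq:span} at $\tau=0$. All of its principal minors are nonzero. Let $Y_\tau$ be the orthogonal projection of $Y_0$, within the real symmetric matrices, onto the orthogonal complement of these right-hand sides at $\tau$. By their independence, $Y_\tau\to Y_0$ as $\tau\to0$. For small $\tau\neq0$ we obtain $(B_\tau,Y_\tau)\in\cN_G$ with $Y_\tau\in\cU_G$, so $G$ is nondegenerate.

Conversely, suppose that $F$ is connected or contains a cycle. Form $G$ by taking a $2$-cycle for each edge of $F$ and one directed edge for each other pair of nodes in a common component of $F$. Assume that $G$ is nondegenerate, so that $W_G^*$ is a hypersurface and $J_G(B)$ is injective for regular $B$. If $F$ is connected, then $|D|+1\geq\binom p2+p=n$. Hence $W_G=\Sym$ and $W_G^*=\{0\}$, a contradiction. If a component $U$ contains a cycle, then $G$ has at least $\binom{|U|}2+|U|$ edges inside $U$. Since $B$ is block diagonal, $J_G(B)$ maps the span of the corresponding matrices $E_{ij}$ into the symmetric matrices supported on $U\times U$. By injectivity it maps onto them. Hence $Y_U=0$ on $W_G^*$, which is impossible for a hypersurface because $|U|\geq3$.
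\end{proof}

We can now collect the results of this section in our main theorem.

\begin{theorem}\label{thm:main}
Let $G=(V,D)$ be a simple directed graph or, more generally, a directed graph whose $2$-cycle graph is a disconnected forest.
\begin{enumerate}[(i)]
\item For every directed graph $H\neq G$ on $V$ we have $W_G\neq W_H$, so $G$ and $H$ are generically distinguishable. In particular, the family of all simple directed graphs on $V$ is generically identifiable.
\item The parameters $(\Lambda,s)$ are rational functions of $\psi_G(\Lambda,s)$.
\item Let $(\Lambda,s)$ be generic. Suppose that $(\Lambda',s')\neq(\Lambda,s)$ is a parameter of any directed graph on $V$ with the same precision matrix. Then $\Lambda'$ has more than $|D|$ nonzero entries.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:forest}, $G$ is nondegenerate, so (i) and (ii) follow from Theorems \ref{thm:graph} and \ref{thm:param}. For (iii), there are finitely many graphs on $V$, so for generic $(\Lambda,s)$ the matrix $\psi_G(\Lambda,s)$ lies in $W_H$ only if $W_G\subseteq W_H$. Let $H$ be the graph of the nonzero entries of $\Lambda'$, and suppose that it has at most $|D|$ edges. Then $W_G\subseteq W_H$ and $\dim W_H\leq|D|+1=\dim W_G$, so $W_G=W_H$. By (i), $H=G$, which contradicts Theorem \ref{thm:param}(1).
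\end{proof}

Part (i) proves \cite[Conjecture 5.2]{DHW}, where graphs are simple by a standing assumption. It also separates the complete graphs that were found there to have equal matroids.

\section{Counterexamples and Computation for General Graphs}\label{sec:limits}
This section shows that Theorem \ref{thm:main} fails under two natural strengthenings. We then give a test that compares any two directed graphs, and close with the other questions raised in \cite{DHW}.

First, part (i) does not extend to all directed graphs. It already fails for a non-complete graph whose $2$-cycles form a spanning tree.

\begin{example}
Let $p=4$, and let $G$ contain all edges except $1\to3$, $1\to4$, $4\to1$ and $4\to2$. Then $|D|=8$ and $F(G)$ is the path $1-2-3-4$. Let $H\neq G$ arise by exchanging the labels $2$ and $3$. Both models lie in the $9$-dimensional hyperplane $K_{14}=0$. For $x\in\{0,1\}$ consider the invertible matrix
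\[
B_x=\begin{pmatrix}1&1&0&0\\ x&1&1&1\\ 1-x&1&1&1\\ 0&0&0&1\end{pmatrix}\in L_G.
\]
An element of the kernel of $J_G(B_x)$ has the form $B_x\Omega\in L_G$ with $\Omega=(\omega_{ij})$ skew-symmetric. Its last row shows that $\omega_{41}=\omega_{42}=0$ and that its constant diagonal is zero. The entries $(1,1)$, $(2,2)$, $(1,3)$ and $(3,3)$ then show in turn that $\omega_{21}$, $\omega_{32}$, $\omega_{13}$ and $\omega_{43}$ vanish. Thus $J_G(B_x)$ has rank $9$, and $M_G$ contains neighborhoods of $\phi(B_0)$ and $\phi(B_1)$ in the real hyperplane. Exchanging $2$ and $3$ swaps these two matrices, so the same is true of $M_H$. Hence $G$ and $H$ are not generically distinguishable.
\end{example}

Second, one might hope to drop the comparison of edge numbers in part (iii) when both graphs are simple. The hope would be that a generic point of $M_G$ lies in $M_H$ only if $G$ is a subgraph of $H$. One could then replace the maximum in Definition \ref{def:id} by a minimum for graphs that are not nested. This is false.

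\begin{theorem}\label{thm:counter}
There are simple directed graphs $G$ and $H$ on $16$ nodes such that $G$ has a single edge $u\to v$, the nodes $u$ and $v$ are not adjacent in $H$, and $M_G\subseteq M_H$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the quaternion group of order $8$, with identity $e$ and with the usual elements $\mathbf i,\mathbf j,\mathbf k$ denoted by $a,b,c$. They satisfy
\[
ba^{-1}=c,\qquad cb^{-1}=a,\qquad ac^{-1}=b.
\]
For $x\in\Gamma$ let $P_x$ be the permutation matrix with ones in the positions $(g,gx)$, so that $P_xP_y^T=P_{xy^{-1}}$. Put
\[
R=I-P_a-P_b-P_c,\qquad R'=-P_aR^T=I-P_a+P_b+P_{c^{-1}}.
\]
The six products $xy^{-1}$ with distinct $x,y\in\{a,b,c\}$ are $a^{\pm1},b^{\pm1},c^{\pm1}$. Hence $RR^T=4I$ and $R'R'^T=4I$. Using a standard block construction for orthogonal designs (see \cite{GS}), we obtain for every $\lambda\in\RR$ a matrix
\[
Q_\lambda=\begin{pmatrix}R&\lambda I\\ \lambda P_a&R'\end{pmatrix}
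\qquad\text{with}\qquad Q_\lambda Q_\lambda^T=(4+\lambda^2)I.
\]
Label the two blocks of nodes by $g$ and $g'$ for $g\in\Gamma$. The matrix $Q_\lambda$ has unit diagonal, and its other entries are supported on the graph $H_0$ with
\[
\ch(g)=\{ga,\,gb,\,gc,\,g'\},\qquad \ch(g')=\{(ga)',\,(gb)',\,(gc^{-1})',\,ga\}.
\]
Neither $\{a,b,c\}$ nor $\{a,b,c^{-1}\}$ contains an element together with its inverse, and $ga\neq g$. So $H_0$ is simple.

Let $u=e$ and $v=e'$. In $H_0$ we have
\[
\pa(u)=\{a^{-1},\,b^{-1},\,c^{-1},\,(a^{-1})'\},\qquad \ch(v)=\{a',\,b',\,(c^{-1})',\,a\}.
\]
Obtain $H$ from $H_0$ by deleting $u\to v$ and making every child of $v$ a child of $u$. The two displayed sets are disjoint and $u\notin\ch(v)$, so $H$ is simple and $u,v$ are not adjacent in $H$.

The matrix $C_\lambda=(I-\lambda E_{uv})Q_\lambda$ arises from $Q_\lambda$ by subtracting $\lambda$ times row $v$ from row $u$. This cancels the entry $(u,v)$ and preserves the unit diagonal, so $C_\lambda$ is an invertible matrix in $L_H$. For all $\lambda\in\RR$ and $s>0$ we conclude that
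\[
\psi_G(\lambda E_{uv},s)=\frac{s}{4+\lambda^2}\,C_\lambda C_\lambda^T\in M_H.\qedhere
\]
\end{proof}

Theorem \ref{thm:graph} leaves open only the comparison of two degenerate graphs. For their varieties this comparison reduces to linear algebra. Randomized tests of a similar kind are known for global rigidity \cite{GHT} and for algebraic equivalence of bow-free acyclic path diagrams \cite{vO}.

\begin{theorem}\label{thm:test}
For directed graphs $G$ and $H$ on $V$, write $G\preceq H$ if, for generic $Y\in W_G^*$, the space $A_H(Y)$ contains a regular matrix of $L_H$. Then $W_G=W_H$ if and only if $G\preceq H$ and $H\preceq G$. Both this condition and nondegeneracy can be decided in time polynomial in $p$ by a randomized algorithm with error probability at most $1/4$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:contact}, $G\preceq H$ implies $W_G^*\subseteq W_H^*$. The two relations together therefore give $W_G=W_H$ by biduality. Conversely, if $W_G=W_H$, then the images of $\cN_G$ and $\cN_H$ each contain a dense open subset of the common dual variety, so both relations hold.

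To test $G\preceq H$, we choose successively
\[
B\in L_G,\qquad Y\in N_G(B),\qquad C\in A_H(Y),\qquad C'\in L_H,
\]
each as a linear combination of a basis, and accept if $J_H(C)$ and $J_H(C')$ have equal rank. We declare $G$ nondegenerate if $Y\in\cU_G$. For each of the two kernel computations and the two rank computations, select the lexicographically first row basis and then its lexicographically first column basis. Call the resulting determinant the pivot minor, and use it in Cramer's rule, with denominators cleared, to produce the kernel bases.

Suppose first that all coefficients in the linear combinations are indeterminates. Then $(B,Y)$ parameterizes a dense subset of $\cN_G$, the matrix $C$ is a generic element of $A_H(Y)$, and $J_H(C')$ has rank $\dim W_H$. So both answers are correct. All linear systems have at most $p^2$ rows and columns. Hence the entries of $Y$ have degree at most $p^2+1$, and those of $C$ have degree at most $p^4+p^2+1$. Let $q$ be the product of the four pivot minors and of those minors $\det Y_{\pa_G(j)}$ that are not identically zero. Then $q\neq0$ and
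\[
\deg q\leq 2p^2+2p^2(p^2+1)+p^2(p^4+p^2+1)\leq3p^6.
\]

Now draw the coefficients independently and uniformly from $\{1,\dots,24p^6\}$. By the Schwartz--Zippel lemma \cite{Sch}, $q$ vanishes with probability at most $1/8$. If it does not vanish, the numerical computation has the same ranks and pivots as the symbolic one, and so gives the same answers. It consists of polynomially many determinant and rank computations on integer matrices of polynomial bit size. Testing both $G\preceq H$ and $H\preceq G$ gives a total error probability of at most $1/4$.
\end{proof}

\begin{remark}
The test for $W_G=W_H$ makes no use of the equality of the diagonal entries in $L_G$. It applies unchanged to cyclic models with unrestricted error variances, where $I$ is replaced by $E_{11},\dots,E_{pp}$ in the definition of $L_G$. In both settings it compares Zariski closures. It does not decide whether two real models with the same closure overlap in full dimension.
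\end{remark}

Finally we return to the criterion of \cite{DHW}. There a set $L\subseteq\nb(i)$ is called \emph{parentally closed} with respect to $i$ if $\pa(L)\cap\nb(i)\subseteq L$. The set $\nb(i)$ itself has this property, so the following observation proves \cite[Conjecture 5.1]{DHW}.

\begin{proposition}
Let $G_1$ and $G_2$ be simple directed graphs on $V$ with $|\ch_1(i)|=|\ch_2(i)|$ for all $i$. If their strongly connected components differ, then there are $i\in V$ and $k\in\{1,2\}$ such that $L=\nb_k(i)$ satisfies $|\ch_k(i)\cap L|>|\ch_{3-k}(i)\cap L|$.
\end{proposition}
\begin{proof}
Suppose that no such $i$ and $k$ exist. Equality of the out-degrees then gives $\ch_{3-k}(i)\subseteq\nb_k(i)$ for all $i$ and $k$, so the graphs have the same adjacencies. In a simple graph, the number of edges leaving a set $U$ is $\sum_{i\in U}|\ch(i)|$ minus the number of adjacent pairs in $U$. Thus the same sets have no outgoing edges in $G_1$ and in $G_2$. The smallest such set containing $i$ consists of the nodes reachable from $i$. So the graphs have the same strongly connected components, a contradiction.
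\end{proof}

Our proofs separate varieties and make no claim about their matroids. They leave open whether distinct non-complete simple graphs always have distinct Jacobian matroids, and which complete graphs share a matroid (compare \cite[Conjecture 5.4]{DHW}). By Theorem \ref{thm:main}, identifiability does not depend on either answer.

\end{document}
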